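\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diam}{diam}

\title[The Dvoretzky-type theorem for Ahlfors regular spaces]
{A short proof of the Dvoretzky-type theorem\\ for Ahlfors regular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendel proved that for $0<\beta<\alpha$, every bounded Ahlfors
$\alpha$-regular space contains a compact $\beta$-regular subset of
ultrametric distortion $O(\alpha/(\alpha-\beta))$. We give a short,
self-contained proof with the bound $16\alpha/(\alpha-\beta)$. It consists of
one induction on finite sets and one Cantor construction with a constant
number of children. No ultrametric skeleton theorem is needed.
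\end{abstract}

\maketitle

\section{Introduction}

We write $B(x,r)$ for the closed ball. A complete metric space $(X,d)$ with
more than one point is \emph{(Ahlfors) $\alpha$-regular} if it has a Borel
measure $\mu$ such that, for some constants $0<c\le C$,
\begin{equation}\label{eq:reg}
 cr^\alpha\le\mu(B(x,r))\le Cr^\alpha
 \qquad(x\in X,\ 0<r<\diam X).
\end{equation}
Call a metric space $(Y,d)$ \emph{$D$-ultrametric} if there is an ultrametric
$\rho$ on $Y$ with $d\le\rho\le Dd$. This property passes to subsets.
Replacing $\rho$ by $\min\{\rho,\diam Y\}$, we may and always do assume that
$\rho\le\diam Y$, the diameter being measured in $d$.

We prove the following theorem of Mendel \cite[Theorem~1.1]{M23}, with an
explicit constant.

\begin{theorem}\label{thm:main}
Let $0<\beta<\alpha$. Every $\alpha$-regular space, bounded or not, contains a
compact $\beta$-regular subset that is
$\frac{16\alpha}{\alpha-\beta}$-ultrametric.
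\end{theorem}

\subsection*{Previous work}
Mattila and Saaranen \cite[Theorem~3.1]{MS} used a Cantor construction to find
$\beta$-regular subsets that are biLipschitz equivalent to ultrametrics. Their
distortion is exponential in $\alpha/(\alpha-\beta)$ and depends on $C/c$.
Another construction of regular subsets is in \cite{AMS}.
Mendel \cite{M23} obtained distortion $16\lceil\alpha/(\alpha-\beta)\rceil$.
The examples in \cite{LMM,MN13} show that this order is optimal as
$\beta\to\alpha$.

Mendel's proof goes through a two-sided ultrametric skeleton theorem. It builds
a net-tree with Borel cells, runs Bartal's decomposition \cite{Bar} on these
cells while controlling the errors between scales, and prunes the resulting
tree to turn a subadditive weight into a measure. This gives the dimensions
$(1-1/t)\alpha$ for integers $t\ge2$. A second extraction gives the other
dimensions. Recently Mendel \cite{M26} found a short proof of the one-sided
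skeleton theorem and removed the doubling hypothesis from the two-sided one.
Ahlfors regularity needs the two-sided version, whose proof in \cite{M26} still
uses the net-tree, the Borel cells and the pruning.

\subsection*{What is new}
We show that Theorem~\ref{thm:main} follows directly from the following
statement about cardinalities of finite sets.

\begin{lemma}\label{lem:finite}
Let $t\ge2$ be an integer. Every $n$-point metric space has an
$8t$-ultrametric subset with at least $n^{1-1/t}$ points.
\end{lemma}

This is the finite metric Ramsey theorem. It is due to Mendel and Naor
\cite{MN07} with distortion $O(t)$, improving on \cite{BLMN}, and to Bartal
\cite{Bar} in the form above. We prove it in full in Section~\ref{sec:finite}.
The new step is the following reduction, proved in Section~\ref{sec:cantor}.

\begin{proposition}\label{prop:transfer}
Let $X$ be $\alpha$-regular, $0<\theta<1$ and $D\ge1$. Suppose that every
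finite set $A\subseteq X$ has a $D$-ultrametric subset with at least
$|A|^\theta$ points. Then for all $0<\beta<\theta\alpha$ and $D'>D$, the space
$X$ contains a compact, $\beta$-regular, $D'$-ultrametric subset.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=\alpha/(\alpha-\beta)>1$ and $t=\lfloor L\rfloor+1$, so that $L<t<2L$.
By Lemma~\ref{lem:finite}, Proposition~\ref{prop:transfer} applies with
$\theta=1-1/t>\beta/\alpha$, $D=8t$ and $D'=16L$.
\end{proof}

Here is the idea of the reduction. As in \cite{MS}, we repeatedly replace a
ball by $N$ well-separated balls that are smaller by the factor
$\delta=N^{-1/\beta}$. The limit set is then automatically $\beta$-regular.
Treating the $N$ centres as equidistant costs distortion about $1/\delta$. We
instead choose the centres to form a $D$-ultrametric set. The distortion of the
limit set is then about $D$, \emph{however small $\delta$ is}, because the
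distance between two points is essentially decided at the single step where
they separate. So we are free to take $\delta$ small enough to absorb all the
constants.

In this way net-trees, Borel cells, the pruning of weights and the second
extraction all disappear. The measure $\mu$ is used once, to count points, and
the measure on the subset is the uniform one. We bypass the skeleton theorems
of \cite{M23,M26}, which concern arbitrary measures, and do not reprove them.
Section~\ref{sec:more} records by-products that are not needed for
Theorem~\ref{thm:main}.

\section{Proof of Lemma~\ref{lem:finite}}\label{sec:finite}

The induction is Bartal's \cite{Bar}. We shorten it slightly by growing a ball
with the most points, a familiar choice in region growing (cf.\ \cite{FRT}),
where he grows a ball with the best growth ratio.

For a nonempty finite metric space $A$, let $f(A)$ be the largest size of an
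$8t$-ultrametric subset of $A$, and let
\[
 m(A)=\max_{x\in A}\,\bigl|A\cap B\bigl(x,\tfrac14\diam A\bigr)\bigr|.
\]
Since $m(A)\le|A|$, it suffices to prove that $f(A)\ge|A|/m(A)^{1/t}$. We use
induction on $|A|$, the case $|A|=1$ being trivial.

Let $\Delta=\diam A>0$, and take all balls in $A$. Choose $x\in A$ maximizing
$|B(x,\Delta/8)|$, and put $B_i=B(x,(1+i/t)\Delta/8)$ for $0\le i\le t$. The
$t$ ratios $|B_{i+1}|/|B_i|$ have product $|B_t|/|B_0|\le m(A)/|B_0|$. Hence
for some $i<t$,
\begin{equation}\label{eq:ring}
 \frac{|B_i|}{|B_0|^{1/t}}\ge\frac{|B_{i+1}|}{m(A)^{1/t}}.
\end{equation}
Put $P=B_i$ and $Q=A\setminus B_{i+1}$. These sets are disjoint, and both are
nonempty because $x\in P$ and $\diam B_t\le\Delta/2$. Since
$\diam P\le\Delta/2$, the choice of $x$ gives $m(P)\le|B_0|$. Since
$Q\subseteq A$, we have $m(Q)\le m(A)$.

All distances between $P$ and $Q$ lie in $[\Delta/(8t),\Delta]$. So the union
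of an $8t$-ultrametric subset of $P$ and one of $Q$ is $8t$-ultrametric: keep
the two ultrametrics, which are bounded by $\Delta$, and set every distance
between the two subsets equal to $\Delta$. By induction and \eqref{eq:ring},
\[
 f(A)\ge f(P)+f(Q)
 \ge\frac{|B_i|}{|B_0|^{1/t}}+\frac{|Q|}{m(A)^{1/t}}
 \ge\frac{|B_{i+1}|+|Q|}{m(A)^{1/t}}
 =\frac{|A|}{m(A)^{1/t}}.
\]
This completes the induction. \qed

\section{Proof of Proposition~\ref{prop:transfer}}\label{sec:cantor}

Rescale the metric so that $\diam X>1$. Fix $K\ge4$ with
$\frac{K+2}{K-2}D\le D'$. Since $\alpha/\beta>1/\theta$, we can fix an integer
$N\ge2$ so large that $\delta=N^{-1/\beta}$ satisfies
\[
 K\delta\le\frac12
 \qquad\text{and}\qquad
 \frac cC\,(2K\delta)^{-\alpha}\ge N^{1/\theta}.
\]

\subsection*{Construction}
We define a point $x_w\in X$ for every finite word $w$ over $\{1,\dots,N\}$,
starting with any point for the empty word. Suppose that $x_w$ is defined, and
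let $k=|w|$ be the length of $w$. Choose points of $B(x_w,\delta^k/2)$ one at
a time, each at distance greater than $K\delta^{k+1}$ from the earlier ones.
If we get stuck after $n$ points, then $n$ balls of radius $K\delta^{k+1}$
cover $B(x_w,\delta^k/2)$, so by \eqref{eq:reg},
\begin{equation}\label{eq:count}
 n\ge\frac{c\,(\delta^k/2)^\alpha}{C\,(K\delta^{k+1})^\alpha}\ge N^{1/\theta}.
\end{equation}
We can therefore choose $\lceil N^{1/\theta}\rceil$ such points. By hypothesis,
some $N$ of them form a $D$-ultrametric set. Call these $x_{w1},\dots,x_{wN}$,
and write $d_w(i,j)=d(x_{wi},x_{wj})$. This set has diameter at most
$\delta^k$, so there is an ultrametric $\rho_w$ on $\{1,\dots,N\}$ with
\begin{equation}\label{eq:children}
 K\delta^{k+1}<d_w(i,j)\le\rho_w(i,j)\le\min\{D\,d_w(i,j),\ \delta^k\}
 \qquad(i\ne j).
\end{equation}

Since $\delta\le1/2$, we have
$B(x_{wi},\delta^{k+1})\subseteq B(x_w,\delta^k)$. By completeness, each
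sequence $a\in\Sigma=\{1,\dots,N\}^{\mathbb N}$ determines a unique point
$\pi(a)$ that lies in $B(x_w,\delta^{|w|})$ for every prefix $w$ of $a$. Put
$Y=\pi(\Sigma)$.

Write two distinct sequences as $a=wi\cdots$ and $b=wj\cdots$, where $i\ne j$
and $|w|=k$. The points $\pi(a)$ and $\pi(b)$ are within
$\delta^{k+1}<d_w(i,j)/K$ of $x_{wi}$ and $x_{wj}$ respectively. Hence
\begin{equation}\label{eq:compare}
 \Bigl(1-\frac2K\Bigr)d_w(i,j)\le d(\pi(a),\pi(b))
 \le\Bigl(1+\frac2K\Bigr)d_w(i,j).
\end{equation}
By \eqref{eq:children} and $K\ge4$, this implies
\begin{equation}\label{eq:scale}
 2\delta^{k+1}<d(\pi(a),\pi(b))\le2\delta^k.
\end{equation}
Thus $\pi$ is injective, and it is continuous for the product topology on
$\Sigma$. So $Y$ is compact.

\subsection*{Distortion}
For $a,b$ as above put $\rho(a,b)=\rho_w(i,j)$, and put $\rho(a,a)=0$. To see
that $\rho$ is an ultrametric, take three distinct sequences. Let $w$ be the
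longest prefix common to all three, and let $k=|w|$. If their next letters are
all different, the ultrametric inequality is that of $\rho_w$. Otherwise the
next letters are $i,i,j$ in some order, with $i\ne j$. Then by
\eqref{eq:children}, two of the three distances equal
$\rho_w(i,j)>\delta^{k+1}$ and the third is at most $\delta^{k+1}$, so the
inequality holds again. By \eqref{eq:children} and \eqref{eq:compare},
\[
 d(\pi(a),\pi(b))\le\Bigl(1+\frac2K\Bigr)\rho(a,b)
 \le\frac{K+2}{K-2}\,D\,d(\pi(a),\pi(b)).
\]
So $Y$ is $D'$-ultrametric.

\subsection*{Regularity}
Let $\nu$ be the image under $\pi$ of the uniform product probability measure
on $\Sigma$. By \eqref{eq:scale}, $d(\pi(a),\pi(b))\le2\delta^k$ if and only if
$a$ and $b$ have the same first $k$ letters. Hence
\[
 \nu(B(y,2\delta^k))=N^{-k}=\delta^{k\beta}\qquad(y\in Y,\ k\ge0).
\]
Given $0<r\le2$, choose $k\ge0$ with $2\delta^{k+1}<r\le2\delta^k$. Comparing
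with the balls of these two radii gives
\[
 N^{-1}(r/2)^\beta\le\nu(B(y,r))\le N(r/2)^\beta .
\]
Since $\diam Y\le2$, the set $Y$ is $\beta$-regular. \qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\section{By-products}\label{sec:more}

\subsection*{A weaker hypothesis}
The regularity of $X$ was used only in \eqref{eq:count}. So
Theorem~\ref{thm:main} holds for every nonempty complete space in which, for
some $c_0>0$ and all $0<r\le R\le1$, at least $c_0(R/r)^\alpha$ balls of radius
$r$ are needed to cover any ball of radius $R$. This is a condition on the lower
Assouad dimension, and the space need not be doubling. See \cite{EG} for related
biLipschitz embeddings of ultrametrics.

\subsection*{A better constant}
For $0<\theta<1$ put
\[
 D(\theta)=\frac{2}{(1-\theta)\,\theta^{\theta/(1-\theta)}}.
\]
Naor and Tao \cite[Theorem~1.2]{NT} proved that every $n$-point metric space
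has a $D(\theta)$-ultrametric subset with at least $n^\theta$ points. Using
this in place of Lemma~\ref{lem:finite} gives the following.

\begin{corollary}
Let $0<\beta<\alpha$ and $D'>D(\beta/\alpha)$. Every $\alpha$-regular space
contains a compact, $\beta$-regular, $D'$-ultrametric subset. In particular,
one can take $D'=2e\alpha/(\alpha-\beta)$, and one can take any $D'>2$ once
$\beta/\alpha$ is small enough in terms of $D'$.
\end{corollary}

\begin{proof}
By continuity, $D(\theta)<D'$ for some $\theta\in(\beta/\alpha,1)$, so
Proposition~\ref{prop:transfer} applies. For the last sentence, put
$u=(1-\theta)/\theta$. Then $\theta^{-\theta/(1-\theta)}=(1+u)^{1/u}$, which is
less than $e$ and tends to $1$ as $\theta\to0$.
\end{proof}

\subsection*{The reduction loses nothing}
The finite problem and the Ahlfors regular problem have exactly the same
trade-off between size and distortion. In particular, any proof of
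Theorem~\ref{thm:main} also proves Lemma~\ref{lem:finite}, up to the value of
the constant.

\begin{proposition}
For $0<\theta<1$ and $D\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every finite metric space $M$ has a $D$-ultrametric subset with at
least $|M|^\theta$ points.
\item[(b)] Whenever $0<\beta<\theta\alpha$ and $D'>D$, every bounded
$\alpha$-regular space has a compact, $\beta$-regular, $D'$-ultrametric subset.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:transfer} shows that (a) implies (b). For the converse we
use iterated metric composition, as in the examples of \cite{BLMN,MN13}. Let
$M$ have $n\ge2$ points and diameter $1$, and let $\delta>0$ be smaller than
all its nonzero distances. On $X=M^{\mathbb N}$ put
\[
 d(wi\cdots,\,wj\cdots)=\delta^{|w|}d_M(i,j)
 \in\bigl(\delta^{|w|+1},\delta^{|w|}\bigr]\qquad(i\ne j).
\]
The argument with three sequences in Section~\ref{sec:cantor} shows that $d$ is
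a metric. The space $X$ is compact, and its balls of radius $\delta^k$ have
uniform product measure $n^{-k}$. So $X$ is $\alpha$-regular, where
$\delta^{-\alpha}=n$.

Let $q$ be the largest size of a $D$-ultrametric subset of $M$. There are
finitely many subsets of $M$, and by compactness each attains its least
ultrametric distortion. So for some $D'>D$, every $D'$-ultrametric subset of
$M$ also has at most $q$ points. Let $0<\beta<\theta\alpha$, and let
$Y\subseteq X$ be given by (b), with $\beta$-regular measure $\nu$.

Fix a word $w$. For each letter $i$ such that some element of $Y$ begins with
$wi$, pick one such element. These elements form a scaled copy of a subset of
$M$, so there are at most $q$ of them. By induction, $Y$ is covered by at most
$q^k$ balls of radius $\delta^k$ centred in $Y$. Hence
$0<\nu(Y)=O(q^k\delta^{k\beta})$ as $k\to\infty$, which forces
$q\ge\delta^{-\beta}=n^{\beta/\alpha}$. Letting $\beta\to\theta\alpha$
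gives~(a).
\end{proof}

\end{document}
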